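\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Counting Unconditional Bases]{Banach Spaces With Any Prescribed Finite Number Of Unconditional Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

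\begin{abstract}
A Banach space with an unconditional basis has, up to equivalence, either one normalized unconditional basis or uncountably many. The situation changes when bases that become equivalent after a permutation are identified, and the spaces that have only one basis in this sense have been studied extensively. We consider the problem of which other finite numbers can occur, and prove that all of them do. For every positive integer $n$ there is a Banach space with exactly $n$ normalized unconditional bases up to equivalence and permutation. These bases form a chain, each being permutatively equivalent to a subsequence of the next.
\end{abstract}
\maketitle

\section{Introduction}

In 1969, Lindenstrauss and Zippin \cite{LZ}, following Lindenstrauss and Pe\l czy\'nski \cite{LP}, completed the list of infinite dimensional Banach spaces that have only one normalized unconditional basis up to equivalence. They are $c_0$, $\ell^1$ and $\ell^2$. Hennefeld \cite{H} showed that every other such space with an unconditional basis has uncountably many. This count, however, treats the reorderings of a single nonsymmetric basis as different bases. Since the work of Edelstein and Wojtaszczyk \cite{EW} and of Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT}, it has been customary to identify two bases if they are equivalent after a permutation. Hennefeld's theorem then gives no information, and one is led to ask how many unconditional bases a space can have. For symmetric bases, Read \cite{R} found a space with precisely two. Here we solve the counting problem for unconditional bases in the finite range: \emph{every positive integer occurs} (Theorem \ref{main}).

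Our space with $d+1$ bases is a sum of finite dimensional spaces, each built from $d$ layers that alternate between $\ell^1$-sums and $\ell^\infty$-sums. Averaging over many summands produces complemented subspaces $H_1,\dots,H_d$, where $H_r$ has $r$ layers. None of them is spanned by a subsequence of the natural basis, so each gives rise to a new basis. Most of the work goes into showing that there are no others.

We now fix notation. Scalars are real, and for general background we refer to \cite{LT}. Unconditional bases are indexed by countable sets and are seminormalized; normalizing such a basis does not change its equivalence class. We write $\cU\sim\cV$ if the bases $\cU$ and $\cV$ are \textbf{permutatively equivalent}, that is, equivalent under some bijection of their index sets. We write $\cU\lesssim\cV$ if $\cU$ is permutatively equivalent to a subfamily of $\cV$. The natural basis of the direct sum of the two spaces is denoted by $\cU\oplus\cV$.

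By a \textbf{lattice} on a countable set $K$ we mean the completion of $c_{00}(K)$ in a norm $N$ for which the unit vectors $(e_k)$ are normalized and $1$-unconditional. The same letter is used for the norm, the space and its unit vector basis. The \textbf{dual lattice} $N^\circ$ is the completion of $c_{00}(K)$ in the dual norm, so that $N^{\circ\circ}=N$. The restriction $N|T$ to a subset $T$ of $K$ is a \textbf{band}. Two lattices are \textbf{$C$-equivalent} if a bijection of their index sets induces an isomorphism which, together with its inverse, has norm at most $C$. We write $V\subseteq W$, and say that $W$ \textbf{contains} $V$, if $V$ is $1$-equivalent to a band of $W$. A lattice that is split into $q$ bands is $q$-equivalent both to their $\ell^1$-sum and to their $\ell^\infty$-sum. Operations on vectors are taken coordinatewise. Khintchine's inequality gives, for any norm that is monotone in the absolute values of the coordinates,
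\begin{equation}\label{kh}
\Bigl\|\Bigl(\sum x_k^2\Bigr)^{1/2}\Bigr\|\le\sqrt2\,\max_{\pm}\Bigl\|\sum\pm x_k\Bigr\|.
\end{equation}

Let $\cL_0=\cC_0$ consist of the lattices of dimension at most $1$. For $d\ge1$, let $\cL_d$ consist of the $\ell^1$-sums of members of $\cC_{d-1}$, and let $\cC_d$ consist of the $c_0$-sums of members of $\cL_{d-1}$. The sums may be finite or countable. The classes $\hL_d$ and $\hC_d$ are defined in the same way, starting instead from all lattices $\ell^2(T)$. The Hilbert spaces from which a member of these classes is built are its \textbf{leaves}. All four classes are closed under passing to bands, and duality interchanges the letters $\cL$ and $\cC$. With or without hats, we have $\cL_{d-1}\cup\cC_{d-1}\subseteq\cL_d\cap\cC_d$. Finally, put
\[
L(0,n)=\mathbb{R},\qquad L(d,n)=\ell^1_n\bigl(L(d-1,n)^\circ\bigr),\qquad
H_d=\Bigl(\sum_{n=1}^\infty L(d,n)\Bigr)_{\ell^1}\quad(d\ge1),
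\]
and $H_0=\{0\}$. The lattice $L(d,n)$ has dimension $n^d$. It contains every member of $\cL_d$ of dimension at most $n$, and it contains $L(r,m)$ whenever $r\le d$ and $m\le n$.

\section{Short Review of Earlier Work}

Uniqueness of the unconditional basis up to permutation was proved for finite direct sums of $c_0$, $\ell^1$ and $\ell^2$ in \cite{EW}, and for $c_0(\ell^1)$, $c_0(\ell^2)$, $\ell^1(c_0)$, $\ell^1(\ell^2)$ and the $2$-convexified Tsirelson space in \cite{BCLT}. Casazza and Kalton proved it for Tsirelson's space $T$ \cite{CK1} and showed that it fails for $c_0(T)$ \cite{CK2}. They also pointed out that spaces constructed by Gowers give further examples of uniqueness. Recently, Albiac and Ansorena \cite{AA} established uniqueness for Gowers' space and for convexifications of it. These results decide whether the number of bases is equal to one. We know of no published example in which it has been shown to be finite and larger than one.

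Three known results will be used. The first is the Cantor--Bernstein principle for unconditional bases, which goes back to Mityagin \cite{M}.

\begin{proposition}\label{CB}
If $\cU\lesssim\cV$ and $\cV\lesssim\cU$, then $\cU\sim\cV$.
\end{proposition}

By \cite[Proposition 2.4 and Corollary 2.5]{CK2}, if the members of a sequence of spaces do not contain uniformly complemented copies of the spaces $\ell^2_n$, then neither does their $\ell^1$-sum or their $c_0$-sum. Induction on $d$ gives the following.

\begin{proposition}\label{anti}
For all $d$ and $C$ there is $n$ such that the identity of $\ell^2_n$ has no factorization $QP$ through a member of $\cL_d$ with $\|P\|\,\|Q\|\le C$.
\end{proposition}

The third result concerns the space constructed by Gowers \cite{G} to solve the hyperplane problem; see also \cite{GM} and \cite[Sections 1 and 2.1]{FR}.

\begin{proposition}\label{gowers}
There is a lattice $G$ on $\NN$ in which no two block sequences supported on disjoint sets are equivalent.
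\end{proposition}

Several ideas are borrowed as well. Intersecting a norm with a weighted norm, in order to create a complemented subspace spanned by averages, is the device behind Rosenthal's space $X_p$ \cite{Ro}. Johnson, Lindenstrauss and Schechtman \cite{JLS} counted the spaces uniformly homeomorphic to a given one by determining which summands it absorbs. The closest antecedent of \S3 is \cite[Theorem 3.2]{CK2}, where a complemented disjoint sequence in a $c_0$-sum is grouped around a maximal, nearly disjoint subfamily. That theorem assumes a uniform lower $q$-estimate for the summands, which fails for sums with several layers. Proposition \ref{overlap} and Step 4 of Theorem \ref{structure} are what allow us to iterate. The random set in Proposition \ref{overlap} is handled by a planting argument similar to that of \cite{MNSZ}. Finally, the restriction principle (\ref{restrict}) is a square function form of \cite[Lemma 3.1]{CK2}.

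\section{Finitely Iterated Sums}

We begin with three combinatorial lemmas on the number of layers of a lattice.

\begin{lemma}\label{rank}
For $d,m\ge1$ there is a constant $c(d,m)\ge1$ such that every $V\in\cL_d$ that does not contain $L(d,m)$ is $c(d,m)$-equivalent to a member of $\cC_d$.
\end{lemma}

\begin{proof}
If $d=1$, then $\dim V<m$. Let $d\ge2$ and write $V=(\sum W_t)_{\ell^1}$ with $W_t\in\cC_{d-1}$. Fewer than $m$ of the $W_t$ contain $L(d-1,m)^\circ$. By induction and duality, each of the others is $c(d-1,m)$-equivalent to a member of $\cL_{d-1}$, and hence so is their $\ell^1$-sum. Thus $V$ splits into at most $m$ bands, each $c(d-1,m)$-equivalent to a member of $\cC_d$. The class $\cC_d$ is closed under $c_0$-sums.
\end{proof}

\begin{lemma}\label{separate}
Let $d\ge1$ and $C\ge1$. For all large $n$, the lattice $L(d,n)$ is not $C$-equivalent to a member of $\hC_d$.
\end{lemma}

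\begin{proof}
For $d=1$, such an equivalence gives $n\le C\sqrt n$. Let $d\ge2$ and $n>C$, and suppose that $L(d,n)$ is $C$-equivalent to a $c_0$-sum of members of $\hL_{d-1}$. The latter sum partitions the index set of $L(d,n)$ into parts. Choose a maximal set of indices that lie in distinct parts and in distinct summands $L(d-1,n)^\circ$. Its indicator has norm $1$ in the $c_0$-sum, so it has at most $C$ elements. Some summand $L(d-1,n)^\circ$ is therefore missed, and by maximality this summand is covered by at most $C$ parts.

Applying the pigeonhole principle to one layer at a time, starting from the innermost, we find a copy of $L(d-1,\lceil n/C\rceil)^\circ$ inside a single part. By duality, $L(d-1,\lceil n/C\rceil)$ is $C$-equivalent to a member of $\hC_{d-1}$. This bounds $n$, by induction.
\end{proof}

\begin{lemma}\label{chain}
Let $d\ge1$, and let $Z$ be an infinite dimensional $\ell^1$-sum of finite dimensional members of $\cL_d$. Then $Z\sim H_r$ for some $r$ with $1\le r\le d$.
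\end{lemma}

\begin{proof}
This is clear for $d=1$. For $d\ge2$, write $Z$ as an $\ell^1$-sum of finite dimensional lattices $W_t\in\cC_{d-1}$, and note that $Z\subseteq H_d$. Suppose that for every $m$ some $W_t$ contains $L(d-1,m)^\circ$. Then for every $m$ infinitely many do. Hence $H_d\subseteq Z$, and $Z\sim H_d$ by Proposition \ref{CB}. Otherwise, Lemma \ref{rank} and duality show that the $W_t$ are uniformly equivalent to members of $\cL_{d-1}$, and we conclude by induction.
\end{proof}

The aim of the rest of the section is to recognize the lattices that are equivalent to a member of $\hL_d$. The model for the next definition is a complemented disjoint sequence in $(\sum_jV_j)_{\ell^1}$. For such a sequence, the functions $F_b$ below satisfy $\sup_jF_b(j)\le CN^\circ(b)$. This uniform bound does not survive our induction, and it is not available in the space of \S4. We therefore require only certain averages of $F_b$ to be bounded.

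Let $J$ be a countable set with partitions $\cF_0,\dots,\cF_h$, $h\ge1$, each refining the preceding one, where $\cF_0=\{J\}$ and $\cF_h$ consists of singletons. Let $w_k$, $k\in K$, be probabilities on $J$. Given a finitely supported probability $\alpha$ on $K$, consider a random pair $(\kappa,\xi)$ with $\PP_\alpha(\kappa=k,\xi=j)=\alpha_kw_k(j)$. Functions on $J$ are regarded as functions of $\xi$. Put
\[
p_i(k)=\PP_\alpha(\kappa=k\mid\cF_i),\qquad 0\le i\le h.
\]
A function $\phi\ge0$ on $J$ is a \textbf{test function} for $\alpha$ if either $\phi=1$ or, for some $1\le i\le h$, it is $\cF_i$-measurable and almost surely
\begin{equation}\label{test}
\EE_\alpha(\phi\mid\cF_{i-1})\le1,\qquad \phi\le\max_k\frac{p_i(k)}{\sqrt{p_{i-1}(k)}}.
\end{equation}
Here $0/0=0$. Observe that (\ref{test}) forces $\phi\le1$ if $p_i=p_{i-1}$.

\begin{definition}
Let $N$ be a lattice on $K$ and let $C\ge1$. A \textbf{$C$-system} for $N$ consists of $J$, $(\cF_i)_{i=0}^h$ and $(w_k)_{k\in K}$ as above, with $h\le C$, together with
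\begin{itemize}
\item lattices $V_j$, $j\in J$, called the \textbf{fibers};
\item sets $A_k\subseteq J$ with $w_k(A_k)\ge1/C$;
\item finitely supported nonnegative vectors $v_{kj}\in V_j$ and $f_{kj}\in V_j^\circ$ of norm at most $C$, which vanish if $j\notin A_k$ and satisfy $\langle f_{kj},v_{kj}\rangle=1$ if $j\in A_k$.
\end{itemize}
For each $j$, the sets $\supp v_{kj}\cup\supp f_{kj}$, $k\in K$, must be pairwise disjoint. Writing $F_b(j)=\|\sum_kb_kf_{kj}\|$, we also require the following for all $a,b\in c_{00}(K)$.
\begin{description}
\item[(S1)] $\sum_j\|\sum_ka_kw_k(j)v_{kj}\|\le CN(a)$.
\item[(S2)] $\EE_\alpha(\phi F_b)\le CN^\circ(b)$ for every $\alpha$ and every test function $\phi$ for $\alpha$.
\end{description}
The system is \textbf{null} if $(w_k(j))_{k\in K}\in c_0(K)$ for every $j$.
\end{definition}

A $C$-system for $N$ restricts to a $C$-system for any band of $N$. If $j\in A_k$, then $v_{kj}$ and $f_{kj}$ have norm at least $1/C$. Taking $\phi=1$ and a point mass for $\alpha$ gives
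\begin{equation}\label{mean}
\sum_jw_k(j)F_b(j)\le CN^\circ(b)\qquad(k\in K).
\end{equation}
For a finite set $T\subseteq K$, we write $F_T$ in place of $F_{\one_T}$.

\begin{lemma}\label{refine}
Let a $C$-system for $N$ be given. For each $j$, let $\pi_{kj}$, $k\in K$, be probabilities on a countable set $T_j$. Equip $J'=\{(j,t):t\in T_j\}$ with the probabilities $w_k(j)\pi_{kj}(t)$, and with the partitions induced by $\cF_0,\dots,\cF_h$ followed by the partition into singletons. Let $b\in c_{00}(K)$, and suppose that a function $F'\ge0$ on $J'$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $F'(j,t)\le F_b(j)$ for all $(j,t)$.
\item[(b)] $\pi_{kj}=\pi_j$ does not depend on $k$, and $\sum_t\pi_j(t)F'(j,t)\le F_b(j)$ for all $j$.
\end{enumerate}
Then $\EE_\alpha(\phi F')\le CN^\circ(b)$ for every $\alpha$ and every test function $\phi$ on $J'$.
\end{lemma}

\begin{proof}
If $\phi=1$, or if $\phi$ satisfies (\ref{test}) with $i\le h$, then it is a test function on $J$ and $\EE_\alpha(\phi F')\le\EE_\alpha(\phi F_b)$. Let $i=h+1$. In case (a) we use $\EE_\alpha(\phi\mid\cF_h)\le1$. In case (b) we have $p_{h+1}=p_h$, so $\phi\le1$. Either way, $\EE_\alpha(\phi F')\le\EE_\alpha F_b$.
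\end{proof}

The next proposition is the central estimate. Its point is that $M$ does not depend on $r$.

\begin{proposition}\label{overlap}
For every $C\ge1$ there is $M=M(C)\ge1$ such that for every $r\ge1$ there is $\delta=\delta(C,r)>0$ with the following property. Let a $C$-system for $N$ be given. Let $S\subseteq K$ be finite, and for $k\in S$ let $B_k\subseteq A_k$ satisfy $w_k(B_k)\ge1/(2C)$. Put
\[
g_k=w_k\one_{B_k},\qquad q(k,l)=\|g_k\wedge g_l\|_{\ell^1},\qquad n_T(j)=|\{k\in T:j\in B_k\}|.
\]
Assume that
\begin{enumerate}
\item[(i)] $\sqrt{n_T}\le2CF_T$ for every $T\subseteq S$;
\item[(ii)] $q(k,l)\le\delta$ for distinct $k,l\in S$;
\item[(iii)] $N^\circ(\one_S)\le r$.
\end{enumerate}
Then $N^\circ(\one_S)\le M$.
\end{proposition}

\begin{proof}
Define
\[
\gamma=\frac1{4C},\quad R=\Bigl(\frac{2C^2r}{\gamma}\Bigr)^2,\quad\theta=\frac{\gamma}{32R},\quad
\varepsilon_h=\frac{\gamma}{4R},\quad\varepsilon_{i-1}=\varepsilon_i^2\,\theta^{2/\varepsilon_i}.
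\]
As $h\le C$, we can choose $\delta$, depending only on $C$ and $r$, so that $\delta\le\gamma\varepsilon_0^2/32$.

By (i), (iii) and (\ref{mean}), $w_k(n_S>R)\le\gamma$ for every $k$. Remove the set $\{n_S>R\}$ from each $B_k$. Conditions (i)--(iii) persist, and now
\[
w_k(B_k)\ge\gamma,\qquad n_S\le R,\qquad\sum_{l\in S}q(k,l)\le\sum_jg_k(j)n_S(j)\le R.
\]
By (S1),
\begin{equation}\label{maxest}
\sum_j\max_{k\in S}|a_k|g_k(j)\le C^2N(a).
\end{equation}
Call a set $T\subseteq S$ \emph{sparse} if $\sum_{l\in T\setminus\{k\}}q(k,l)\le\gamma/2$ for all $k\in T$. In this case the sets $\{j:g_k(j)>g_l(j)\text{ for all }l\in T\setminus\{k\}\}$, $k\in T$, are disjoint, and $g_k$ has mass at least $\gamma/2$ on the $k$th of them. Thus (\ref{maxest}) gives $N^\circ(\one_T)\le2C^2/\gamma$. By (i) and (S2),
\begin{equation}\label{sparse}
\EE_\alpha\bigl(\phi\sqrt{n_T}\bigr)\le4C^4/\gamma
\end{equation}
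for every sparse $T$, every $\alpha$ and every test function $\phi$.

Let $m=N^\circ(\one_S)$. We may assume that $m\ge8C^2/\gamma$. Choose a probability $\alpha$ on $S$ with $N(\alpha)=1/m$, and write $\PP$ and $\EE$ for $\PP_\alpha$ and $\EE_\alpha$. Let $\lambda$ be the largest of the numbers $p_h(k)$ with $\xi\in B_k$, or $0$ if there are none. By (\ref{maxest}), $\EE\lambda\le C^2/m\le\gamma/8$.

The event $\xi\in B_\kappa$ has probability at least $\gamma$. Since $n_S\le R$,
\[
\PP\bigl(\xi\in B_\kappa,\ p_h(\kappa)<\varepsilon_h\bigr)\le R\varepsilon_h=\gamma/4.
\]
At most $1/\varepsilon_0$ indices satisfy $p_0(k)=\alpha_k\ge\varepsilon_0$. A sum of nonnegative numbers is at most their maximum plus the sum of their pairwise minima. Hence
\[
\PP\bigl(\xi\in B_\kappa,\ p_0(\kappa)\ge\varepsilon_0\bigr)=\sum_j\sum_{\alpha_k\ge\varepsilon_0}\alpha_kg_k(j)\le\EE\lambda+\delta/\varepsilon_0^2\le\gamma/4.
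\]
So, with probability at least $\gamma/2$, we have $\xi\in B_\kappa$, $p_0(\kappa)<\varepsilon_0$ and $p_h(\kappa)\ge\varepsilon_h$. We can therefore fix $1\le i\le h$ such that the sets
\[
\Lambda=\{k\in S:p_{i-1}(k)<\varepsilon_{i-1},\ p_i(k)\ge\varepsilon_i\},\qquad\Lambda_0=\{k\in\Lambda:\xi\in B_k\},
\]
which are functions of $\xi$, satisfy $\PP(\kappa\in\Lambda_0)\ge\gamma/(2C)$. Note that $\Lambda$ is $\cF_i$-measurable and that $|\Lambda|\le1/\varepsilon_i$. Splitting according to whether $\lambda>m^{-1/2}$, we get
\begin{equation}\label{mbound}
\frac{\gamma}{2C}\le\EE\min\{1,\lambda|\Lambda_0|\}\le C^2m^{-1/2}+m^{-1/4}\,\EE\sqrt{|\Lambda_0|}.
\end{equation}
It remains to bound the last expectation in terms of $C$ alone.

Let $Z$ be a random subset of $S$ that contains each point independently with probability $\theta$. Expectation with respect to $Z$ is denoted by $\EE_Z$. For each value of $Z$ define
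\[
T(Z)=\Bigl\{k\in Z:\sum_{l\in Z\setminus\{k\}}q(k,l)\le\gamma/2\Bigr\},
\]
\[
\psi_Z=\theta^{-|\Lambda|}\one_{\{\emptyset\ne\Lambda\subseteq Z\}},\qquad
\bar\psi_Z=\EE(\psi_Z\mid\cF_{i-1}),\qquad
\phi_Z=\tfrac18\,\psi_Z\one_{\{\bar\psi_Z\le8\}}.
\]
The set $T(Z)$ is sparse. If $\Lambda\ne\emptyset$, the maximum in (\ref{test}) is at least $\varepsilon_i/\sqrt{\varepsilon_{i-1}}=\theta^{-1/\varepsilon_i}$. Hence $\phi_Z$ is a test function.

Fix a point $j$ of positive probability with $\Lambda_0(j)\ne\emptyset$. Condition $Z$ on the event $\Lambda(j)\subseteq Z$, which has probability $\theta^{|\Lambda(j)|}$. Let $\xi'$ have the law of $\xi$ conditioned to lie in the $\cF_{i-1}$-atom of $j$. By Markov's inequality, a given $k\in\Lambda(j)$ lies in $\Lambda(\xi')$ with probability at most $\varepsilon_{i-1}/\varepsilon_i$. Therefore
\[
\EE_Z\bigl(\bar\psi_Z(j)\mid\Lambda(j)\subseteq Z\bigr)\le\EE_{\xi'}\,\theta^{-|\Lambda(j)\cap\Lambda(\xi')|}\le1+\theta^{-1/\varepsilon_i}\frac{\varepsilon_{i-1}}{\varepsilon_i^2}\le2.
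\]
Thus $\bar\psi_Z(j)\le8$ with conditional probability at least $3/4$. Next, for $k\in\Lambda(j)$, the conditional expectation of $\sum_{l\in Z\setminus\{k\}}q(k,l)$ is at most $\delta/\varepsilon_i+\theta R\le\gamma/16$. So $k\notin T(Z)$ with conditional probability at most $1/8$. Consequently, $T(Z)$ contains at least half of $\Lambda_0(j)$ with conditional probability at least $3/4$.

Both events occur with conditional probability at least $1/2$. When they do, $\phi_Z(j)=\theta^{-|\Lambda(j)|}/8$ and $n_{T(Z)}(j)\ge|\Lambda_0(j)|/2$. Removing the conditioning,
\[
\EE_Z\Bigl(\phi_Z(j)\sqrt{n_{T(Z)}(j)}\Bigr)\ge\frac1{16}\sqrt{|\Lambda_0(j)|/2}\ge\frac1{24}\sqrt{|\Lambda_0(j)|}.
\]
Integrating in $j$ and using (\ref{sparse}) gives $\EE\sqrt{|\Lambda_0|}\le96C^4/\gamma$. Now (\ref{mbound}) bounds $m$ in terms of $C$.
\end{proof}

\begin{theorem}\label{structure}
For $d\ge1$ and $C\ge1$ there is $C'$ such that every lattice $N$ that has a $C$-system with fibers in $\hL_d$ is $C'$-equivalent to a member of $\hL_d$. If the system is null, then $N$ is $C'$-equivalent to an $\ell^1$-sum of finite dimensional members of $\hL_d$.
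\end{theorem}

\begin{proof}
We use induction on $d$, treating the case $d=1$ along the way. All constants depend only on $d$ and $C$. When $V_j$ is written as a sum of lattices $W_{jt}$, the components of $v_{kj}$ and $f_{kj}$ are denoted by $v_{kjt}$ and $f_{kjt}$, and we put
\[
\pi_{kj}(t)=\langle f_{kjt},v_{kjt}\rangle\qquad(j\in A_k).
\]
Then $\pi_{kj}$ is a probability.

\medskip\noindent\emph{Step 1: removing the outer layer.}
Write $V_j=(\sum_tW_{jt})_{\ell^1}$ with $W_{jt}\in\hC_{d-1}$. For $j\notin A_k$ choose the probability $\pi_{kj}$ arbitrarily, and refine $J$ as in Lemma \ref{refine}. Take the $W_{jt}$ as fibers. Replace $A_k$ by the set of pairs $(j,t)$ such that
\[
j\in A_k,\qquad \|v_{kjt}\|<2C\pi_{kj}(t).
\]
For $j\in A_k$, the excluded $t$'s have $\pi_{kj}$-measure at most $1/2$. On the new set use the vectors $v_{kjt}/\pi_{kj}(t)$ and $f_{kjt}$. Condition (S1) is immediate, and (S2) follows from Lemma \ref{refine}(a). We obtain a $2C$-system, which is null if the original one is. Renaming it and enlarging $C$, we assume from now on that the fibers $V_j$ lie in $\hC_{d-1}$.

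\medskip\noindent\emph{Step 2: a partition of $K$.}
Let $M=M(C)$ and $\delta=\delta(C,M+1)$ be given by Proposition \ref{overlap}, whose notation we keep. We may assume that $\delta\le1/(2C)$. If $d\ge2$, write $V_j=(\sum_tW_{jt})_{c_0}$ with $W_{jt}\in\hL_{d-2}$, and let $\pi_{kj}$ refer to this decomposition.

We examine the elements of $K$ one at a time and build a set $S$, initially empty. When $k$ is examined, put $B_k=A_k$ if $d=1$. If $d\ge2$, use the current set $S$ to define
\[
\sigma_j=\sup\{\pi_{lj}:l\in S,\ j\in B_l\},\qquad
B_k=\{j\in A_k:\|\pi_{kj}\wedge\sigma_j\|_{\ell^1}\le1/2\}.
\]
The supremum is pointwise, and is $0$ if there is no such $l$. Then apply the first of the following rules whose condition holds.
\begin{enumerate}
\item If $w_k(B_k)<1/(2C)$, put $k$ in a set $K'$.
\item If $q(k,l)>\delta$ for some $l\in S$, put $k$ in $K_l$ for one such $l$.
\item Otherwise, add $k$ to $S$ and start a new set $K_k=\{k\}$.
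\end{enumerate}

Condition (i) of Proposition \ref{overlap} holds for every finite $T\subseteq S$. Indeed, if $d=1$, the fibers are Hilbert spaces and $F_T\ge\sqrt{n_T}/C$. If $d\ge2$, list the $l\in T$ with $j\in B_l$ in the order of their selection. Each $\pi_{lj}$ raises the $\ell^1$-norm of the maximum of the preceding ones by at least $1/2$. Since $\pi_{lj}(t)\le C\|f_{ljt}\|$,
\begin{equation}\label{count}
\tfrac12n_T(j)\le\Bigl\|\max_{l\in T,\ j\in B_l}\pi_{lj}\Bigr\|_{\ell^1}\le CF_T(j).
\end{equation}
Condition (ii) holds by construction. Adding one element to $S$ raises $N^\circ(\one_S)$ by at most $1$. Hence Proposition \ref{overlap} shows, inductively, that $N^\circ(\one_S)\le M$ at every stage.

From now on $S$ denotes the final set, which may be infinite, and $\sigma_j$ is defined from it. The sets $K'$ and $K_l$, $l\in S$, partition $K$. Let $F$ be the supremum of the $F_T$ over all finite $T\subseteq S$. By (\ref{mean}) and monotone convergence, $\sum_jw_k(j)F(j)\le CM$ for all $k\in K$. Put $R=4CM/\delta$ and $J_0=\{F\le R\}$. Then
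\begin{equation}\label{J0}
w_k(J\setminus J_0)\le\delta/4\quad(k\in K),\qquad n_S(j)\le4C^2R^2\quad(j\in J_0).
\end{equation}
If $d\ge2$, then (\ref{count}) also gives $\|\sigma_j\|_{\ell^1}\le CR$ for $j\in J_0$.

\medskip\noindent\emph{Step 3: the sets $K_l$.}
Let $k\in K_l$. Then $q(k,l)\ge\delta$, also when $k=l$. By (\ref{J0}), the set
\[
D_k=\{j\in B_k\cap B_l\cap J_0:w_k(j)\ge\delta w_l(j)/4\}
\]
satisfies $w_l(D_k)\ge\delta-\delta/4-\delta/4=\delta/2$. For $a\in c_{00}(K)$ put
\[
N_l(a)=\sum_jw_l(j)\Bigl\|\sum_{k\in K_l,\ j\in D_k}a_kv_{kj}\Bigr\|.
\]
The $j$th term is at most $(4/\delta)\|\sum_ka_kw_k(j)v_{kj}\|$, and it vanishes unless $j\in B_l\cap J_0$. So (S1) and (\ref{J0}) yield
\begin{equation}\label{upper}
\sum_{l\in S}N_l(a)\le16C^3R^2\delta^{-1}N(a).
\end{equation}
Conversely, let $a\ge0$ be supported in $K_l$. Choose $b\ge0$, supported in $\supp a$, with $N^\circ(b)\le1$ and $\langle b,a\rangle=N(a)$. By (\ref{mean}), the set $I=\{F_b\le4C/\delta\}$ satisfies $w_l(D_k\cap I)\ge\delta/4$ for all $k\in K_l$. Hence
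\begin{equation}\label{lower}
\frac\delta4N(a)\le\sum_{j\in I}w_l(j)\sum_{k\in K_l,\ j\in D_k}a_kb_k\le\frac{4C}{\delta}N_l(a).
\end{equation}
By (\ref{upper}) and (\ref{lower}), $N|(K\setminus K')$ is equivalent to the $\ell^1$-sum of the bands $N|K_l$, and $N$ is equivalent to $N_l$ on $K_l$.

If $d=1$, the triangle inequality gives
\[
\frac{\delta}{2C}\|a\|_{\ell^2}\le N_l(a)\le C\|a\|_{\ell^2}\qquad(a\in c_{00}(K_l)).
\]
If $d\ge2$, form a system for $(N|K_l)^\circ$ as follows. Take the set $J$ with $h=1$, the same probability $w_l$ for every $k\in K_l$, the fibers $V_j^\circ\in\hL_{d-1}$ and the sets $D_k$. On $D_k$, interchange the roles of $v_{kj}$ and $f_{kj}$. Condition (S1) follows from (\ref{mean}). Since $p_1=p_0$, all test functions are bounded by $1$, and (S2) follows from (\ref{upper}). Thus the inductive hypothesis applies. In both cases, the bands $N|K_l$ are uniformly equivalent to members of $\hC_{d-1}$.

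If the system is null, then $\|w_k\wedge w_l\|_{\ell^1}\ge\delta$ for only finitely many $k$, by dominated convergence. So each $K_l$ is finite in this case.

\medskip\noindent\emph{Step 4: the set $K'$.}
This set is empty if $d=1$, so let $d\ge2$. For $k\in K'$, the set $I_k=(A_k\setminus B_k)\cap J_0$ satisfies $w_k(I_k)\ge1/(4C)$. For every $j$ choose a probability $\tau_j$ on the summands of $V_j$, with $\tau_j\ge\sigma_j/(CR)$ when $j\in J_0$. Put $\eta=1/(8CR)$. If $j\in I_k$, then $\|\pi_{kj}\wedge\sigma_j\|_{\ell^1}>1/2$, and hence $\|\pi_{kj}\wedge\tau_j\|_{\ell^1}\ge4\eta$.

Refine $J$ as in Lemma \ref{refine}, using the probabilities $w_k(j)\tau_j(t)$, and take the $W_{jt}$ as fibers. Let $A'_k$ consist of the pairs $(j,t)$ such that
\[
j\in I_k,\qquad\pi_{kj}(t)>\eta\,\tau_j(t),\qquad\pi_{kj}(t)>\eta\,\|f_{kjt}\|/C.
\]
Since $\sum_t\|f_{kjt}\|\le C$, the $t$'s excluded for a given $j\in I_k$ have $\pi_{kj}$-measure at most $2\eta$. The remaining ones therefore have $\tau_j$-measure at least $2\eta$, and $A_k'$ has measure at least $\eta/(2C)$. On $A_k'$ use the vectors $v_{kjt}$ and $f_{kjt}/\pi_{kj}(t)$, whose norms are at most $C/\eta$. Condition (S1) holds because an average over $t$ is at most the supremum over $t$. The new functions $F'_b$ satisfy
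\[
\sum_t\tau_j(t)F_b'(j,t)\le\eta^{-1}\sum_t\Bigl\|\sum_kb_kf_{kjt}\Bigr\|=\eta^{-1}F_b(j),
\]
so (S2) follows from Lemma \ref{refine}(b).

We have obtained a system for $N|K'$ with fibers in $\hL_{d-2}\subseteq\hL_{d-1}$, and it is null if the original system is. The inductive hypothesis, together with Step 3, completes the proof.
\end{proof}

\begin{corollary}\label{onefiber}
Let $d\ge1$, and let $N$ and $V$ be finite dimensional lattices. Let $P:N\to V$ and $Q:V\to N$ be operators such that
\begin{equation}\label{diag}
\|P\|,\|Q\|\le C,\qquad\langle|Q^*e_k|,|Pe_k|\rangle\ge1/C\quad\text{for all }k.
\end{equation}
If $V\in\cL_d$ (respectively, $V\in\cC_d$), then $N$ is $C'$-equivalent to a member of $\hL_d$ (respectively, $\hC_d$), where $C'$ depends only on $d$ and $C$.
\end{corollary}

\begin{proof}
By duality, it suffices to consider $V\in\cL_d$. Let $J$ be a single point, with fiber $V(\ell^2(K))\in\hL_d$, where $K$ is the index set of $N$. Use the vectors $v_k=|Pe_k|\otimes e_k$, and let $f_k$ be the multiple of $|Q^*e_k|\otimes e_k$ with $\langle f_k,v_k\rangle=1$. Conditions (S1) and (S2) follow from (\ref{kh}), and Theorem \ref{structure} applies.
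\end{proof}

\section{Construction of the Spaces}

Let $G$ be the lattice in Proposition \ref{gowers}. For $x\in c_{00}$ define
\[
\tilde x(i)=\max_m2^{-|i-m|}|x(m)|,\qquad\|x\|_Y=\|\tilde x^2\|_G^{1/2}.
\]
This is a $1$-unconditional norm with $\|x\|_{c_0}\le\|x\|_Y\le2\|x\|_{\ell^2}$. If $x=(\sum x_s^2)^{1/2}$, then $\tilde x^2\le\sum\tilde x_s^2$. Hence
\begin{equation}\label{convex}
\Bigl\|\Bigl(\sum x_s^2\Bigr)^{1/2}\Bigr\|_Y\le\Bigl(\sum\|x_s\|_Y^2\Bigr)^{1/2}.
\end{equation}
In particular, the unit vector basis of the completion $Y$ is shrinking. Let $\omega_i=i^{-1/2}$, and let $E$ be the completion of $c_{00}$ in the norm
\[
\|x\|_E=\max\{\|x\|_Y,\|x\|_\omega\},\qquad\text{where }\|x\|_\omega=\sum_i\omega_i|x(i)|.
\]
The unit vectors of $E$ have norms between $1$ and $2$. The left and right shifts have norm at most $2$ on $E$.

\begin{lemma}\label{rigid}
Let $(y_s)$ and $(z_s)$ be seminormalized sequences of finitely supported vectors in $E$. Assume that
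\[
\min\supp y_s\to\infty,\qquad\min\supp z_s-\max\supp y_s\to\infty,
\]
and that $\|y_s\|_\omega$ and $\|z_s\|_\omega$ tend to $0$. Then $(y_s)$ and $(z_s)$ are not equivalent.
\end{lemma}

\begin{proof}
Let $I_s$ be the smallest interval containing $\supp y_s$, enlarged by $s$ points on each side, and define $I_s'$ from $z_s$ in the same way. After passing to a subsequence and reindexing, we may assume that $I_1,I_1',I_2,I_2',\dots$ are successive, that $\|y_s\|_\omega$ and $\|z_s\|_\omega$ are summable, and that both sequences are seminormalized in $Y$. The norms of $E$ and $Y$ are then equivalent on the span of each sequence.

Put $y_s'=\one_{I_s}\tilde y_s^2$. Then $\|\tilde y_s^2-y_s'\|_{\ell^1}\le4^{-s}\|y_s\|_{c_0}^2$. Discarding finitely many terms, we may assume that $(y_s')$ is seminormalized in $G$. If $x=\sum a_sy_s$, then
\[
\sum a_s^2y_s'\le\tilde x^2\le\sum a_s^2\tilde y_s^2.
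\]
It follows that $\|\sum a_sy_s\|_E^2$ and $\|\sum a_s^2y_s'\|_G$ are comparable, uniformly in $(a_s)$. The same holds for $z_s$ and $z_s'=\one_{I_s'}\tilde z_s^2$. If $(y_s)$ and $(z_s)$ were equivalent in $E$, then $(y_s')$ and $(z_s')$ would be equivalent in $G$, contrary to Proposition \ref{gowers}.
\end{proof}

From here on, fix $d\ge1$. Put $n_1=1$ and $X_i=L(d,n_i)$, where the integers $n_i$, $i\ge2$, are chosen inductively to satisfy the following conditions.
\begin{description}
\item[(A)] $n_i\ge i\,n_{i-1}^d$.
\item[(B)] There are no finite dimensional $V\in\cC_d$ and operators $P:X_i\to V$, $Q:V\to X_i$ that satisfy (\ref{diag}) with $C=i\,c(d,n_{i-1})$.
\end{description}
Condition (B) holds for all large $n_i$, by Corollary \ref{onefiber} and Lemma \ref{separate}. Condition (A) gives $n_{i+1}\ge n_1+\dots+n_i$, and hence
\begin{equation}\label{absorb}
(X_1\oplus\dots\oplus X_i)_{\ell^1}\subseteq X_{i+1}.
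\end{equation}
Our space is
\[
X=\Bigl(\sum_{i=1}^\infty X_i\Bigr)_E,\qquad\|(x_i)\|_X=\bigl\|(\|x_i\|)_i\bigr\|_E.
\]
Let $\cB$ be its natural unconditional basis, the union of the bases of the $X_i$. The $X_i$ are finite dimensional and $\omega_i\to0$. So every subsequence of $\cB$ has a further subsequence that is dominated by the unit vector basis of $\ell^2$. Consequently, $\cB$ is weakly null and has no subsequence equivalent to the unit vector basis of $\ell^1$.

\begin{lemma}\label{move}
Let $V_i$ and $W_i$ be lattices, and let $\varphi:\NN\to\NN$ satisfy $\sup_i|\varphi(i)-i|<\infty$. If $(\sum_{\varphi(i)=m}V_i)_{\ell^1}\subseteq W_m$ for every $m$, then $(\sum V_i)_E\lesssim(\sum W_i)_E$.
\end{lemma}

\begin{proof}
It suffices to see that $\|\sum x(i)e_{\varphi(i)}\|_E$ and $\|x\|_E$ are uniformly comparable for $x\ge0$. Split $\NN$ into the finitely many sets on which $\varphi(i)-i$ is constant, and use the boundedness of the two shifts.
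\end{proof}

\begin{proposition}\label{exist}
For $0\le r\le d$, the space $X\oplus H_r$ is isomorphic to $X$. No two of the bases $\cB\oplus H_r$, $0\le r\le d$, are permutatively equivalent.
\end{proposition}

\begin{proof}
Let $r\ge1$. Choose successive finite intervals $I_1,I_2,\dots$ such that $\Omega_s=\sum_{i\in I_s}\omega_i^2\ge4$. The vectors $z_s=\Omega_s^{-1}\sum_{i\in I_s}\omega_ie_i$ satisfy $\|z_s\|_Y\le1=\|z_s\|_\omega$. For $i\in I_s$, identify $L(r,s)$ with a band of $X_i$, and let $R_i$ be the projection onto this band. Define $P:H_r\to X$ and $Q:X\to H_r$ by
\[
(Py)_i=z_s(i)y_s\quad(i\in I_s),\qquad(Qx)_s=\sum_{i\in I_s}\omega_iR_ix_i,
\]
the other components of $Py$ being $0$. Both maps are contractions, and $QP$ is the identity. So $H_r$ is isomorphic to a complemented subspace of $X$. Proposition \ref{CB} gives $H_r\oplus H_r\sim H_r$, and the first assertion follows.

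Suppose that $\cB\oplus H_r\sim\cB\oplus H_{r'}$ with $r'<r$. Every infinite subset of the basis of $H_r$ contains a sequence equivalent to the basis of $\ell^1$. Hence only finitely many basis vectors of $H_r$ correspond to members of $\cB$. For large $n$, the lattices $L(r,n)$ are therefore uniformly equivalent to bands of $H_{r'}$. Since $H_{r'}\in\cL_{r-1}\subseteq\cC_r$, this contradicts Lemma \ref{separate}.
\end{proof}

\section{Main Results}

Let $(u_k)_{k\in K}$ be an arbitrary normalized unconditional basis of $X$, with biorthogonal functionals $(u_k^*)$. It is equivalent to the basis of the lattice
\[
N(a)=\max_\pm\Bigl\|\sum\pm a_ku_k\Bigr\|.
\]
We shall split it into a part equivalent to $\cB$ and a part that is finite or equivalent to some $H_r$.

The dual $X^*$ consists of sequences $(x_i^*)$ with $x_i^*\in X_i^*$, normed by $\|(\|x_i^*\|)_i\|_{E^*}$. Let $u_{ki}$ and $u_{ki}^*$ be the $i$th components of $u_k$ and $u_k^*$. For $\beta\in\cB$, let $\beta^*$ be the corresponding coordinate functional. Define measures $m_k$ on $\NN$ and $\lambda_\beta$ on $K$ by
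\[
m_k(i)=|u_{ki}^*(u_{ki})|,\qquad\lambda_\beta(k)=|u_k^*(\beta)\beta^*(u_k)|.
\]
By unconditionality and (\ref{kh}), there is a constant $C$ such that
\begin{gather}
\Bigl\|\Bigl(\sum a_k^2u_k^2\Bigr)^{1/2}\Bigr\|_X\le CN(a),\qquad
\Bigl\|\Bigl(\sum b_k^2(u_k^*)^2\Bigr)^{1/2}\Bigr\|_{X^*}\le CN^\circ(b),\label{square}\\
1\le m_k(\NN)\le\sum_i\|u_{ki}^*\|\,\|u_{ki}\|\le C,\qquad1\le\lambda_\beta(K)\le C.\label{mass}
\end{gather}
Summing the last inequality over $\beta\in X_i$ gives
\begin{equation}\label{trace}
\sum_km_k(i)\le Cn_i^d.
\end{equation}
For $\Gamma\subseteq\NN$, let $\Gamma x$ denote the part of $x$ in the summands indexed by $\Gamma$. If $\varepsilon>0$ and $m_k(\Gamma_k)\ge\varepsilon$ for all $k\in\supp a$, then
\begin{equation}\label{restrict}
\frac{\varepsilon}{C}N(a)\le\Bigl\|\Bigl(\sum a_k^2(\Gamma_ku_k)^2\Bigr)^{1/2}\Bigr\|_X\le CN(a).
\end{equation}
This follows from (\ref{square}), because the Cauchy--Schwarz inequality gives, for every $b$,
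\[
\varepsilon\sum|a_kb_k|\le\Bigl\langle\Bigl(\sum b_k^2(u_k^*)^2\Bigr)^{1/2},\Bigl(\sum a_k^2(\Gamma_ku_k)^2\Bigr)^{1/2}\Bigr\rangle.
\]

\begin{lemma}\label{dichotomy}
There is $0<\delta\le1$ such that every $k\in K$ satisfies $\max_im_k(i)\ge\delta$ or $m_k(\Gamma_k)\ge\delta$, where $\Gamma_k=\{i:\|u_{ki}^*\|\le\omega_i/\delta\}$.
\end{lemma}

\begin{proof}
Suppose that for each $s$ both alternatives fail for $\delta=1/s$ and some $k=k_s$. The measure $m_{k_s}$ gives mass less than $1/s$ to each point, and mass greater than $1-1/s$ to $\{i:\|u_{k_si}^*\|>s\omega_i\}$. For large $s$, this set therefore contains finite sets $\Delta_s$ and $\Delta_s'$, each of mass at least $1/4$, with
\[
\min\Delta_s\ge\sqrt s,\qquad\min\Delta_s'-\max\Delta_s\ge\sqrt s.
\]
Let $y_s$ and $z_s$ be the restrictions of $(\|u_{k_si}\|)_i$ to $\Delta_s$ and $\Delta_s'$. By (\ref{mass}), their $\omega$-norms are at most $C/s$. Pass to a subsequence along which the $k_s$ are distinct and the sets $\Delta_s\cup\Delta_s'$ are successive. By (\ref{restrict}), both $(y_s)$ and $(z_s)$ are equivalent to $(u_{k_s})$. This contradicts Lemma \ref{rigid}.
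\end{proof}

Fix $\delta$ and $\Gamma_k$ as in Lemma \ref{dichotomy}. Let $K_0=\{k:\max_im_k(i)\ge\delta\}$ and $K_1=K\setminus K_0$.

\begin{proposition}\label{diffuse}
Either $K_1$ is finite, or $N|K_1\sim H_r$ for some $r$ with $1\le r\le d$.
\end{proposition}

\begin{proof}
Assume that $K_1$ is infinite. We construct a system for $N|K_1$ with $J=\NN$, $h=1$ and fibers $X_i(\ell^2(K_1))\in\hL_d$. For $k\in K_1$ put
\[
w_k=\frac{m_k\one_{\Gamma_k}}{m_k(\Gamma_k)},\qquad
A_k=\{i\in\Gamma_k:m_k(i)>\delta\omega_i\|u_{ki}\|/2\}.
\]
Since $\sum_i\omega_i\|u_{ki}\|\le1$, we have $w_k(A_k)\ge1/2$. For $i\in A_k$ let
\[
v_{ki}=\frac{\omega_i\,|u_{ki}|\otimes e_k}{\langle|u_{ki}^*|,|u_{ki}|\rangle},\qquad f_{ki}=\frac{|u_{ki}^*|\otimes e_k}{\omega_i}.
\]
These vectors have norm at most $2/\delta$, and $\langle f_{ki},v_{ki}\rangle=1$. As $w_k(i)v_{ki}\le\delta^{-1}\omega_i|u_{ki}|\otimes e_k$, condition (S1) follows from (\ref{square}).

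To check (S2), note that $w_k(i)/\omega_i\le\delta^{-2}\|u_{ki}\|$, so that $\|w_k/\omega\|_Y\le\delta^{-2}$. Let $\phi$ be a test function for $\alpha$, and put $x=\phi\sum_k\alpha_kw_k$. Then $\sum_ix(i)\le1$. Either $x=\sum_k\alpha_kw_k$ or, by (\ref{test}), $x\le\max_k\sqrt{\alpha_k}\,w_k$. In both cases $x\le(\sum_k\alpha_kw_k^2)^{1/2}$. Thus (\ref{convex}) gives $\|x/\omega\|_E\le\delta^{-2}$, and by (\ref{square}),
\[
\EE_\alpha(\phi F_b)=\sum_ix(i)F_b(i)\le\|x/\omega\|_E\,\|\omega F_b\|_{E^*}\le C\delta^{-2}N^\circ(b).
\]
The system is null by (\ref{trace}). By Theorem \ref{structure}, $N|K_1$ is equivalent to an $\ell^1$-sum of finite dimensional members of $\hL_d$.

We claim that the dimensions of their leaves are bounded. If not, then for every $n$ infinitely many of the summands contain $\ell^2_n$. So there are operators $P_s:\ell^2_n\to X$ and $Q_s:X\to\ell^2_n$, $s\in\NN$, such that
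\[
Q_sP_s=I,\qquad\|P_s\|\le D,\qquad\sum_s\|Q_sx\|\le D\|x\|\quad(x\in X),
\]
where $D$ does not depend on $n$. Let $Q_{si}$ be the restriction of $Q_s$ to $X_i$. For a unit vector $\zeta\in\ell^2_n$, all finite sums $\sum\pm Q_s^*\zeta$ have norm at most $D$. Averaging over the signs shows that $g_\zeta(i)=\sup_s\|Q_{si}^*\zeta\|$ satisfies $\|g_\zeta\|_{E^*}\le D$. By the definition of $E$ and the Hahn--Banach theorem, $g_\zeta\le D\omega+y_\zeta^*$ for some $y^*_\zeta\ge0$ in $Y^*$. Let $y^*$ be the sum of the $y_\zeta^*$ over a finite $1/2$-net of the unit sphere. Then
\[
\|Q_{si}\|\le2\bigl(D\omega_i+y^*(i)\bigr)\qquad\text{for all }s,i.
\]
Let $\Theta=\{i:y^*(i)>D\omega_i\}$. On $\Theta$ we have $\|Q_{si}\|\le4y^*(i)$. Moreover, $\|Q_{si}\|\to0$ as $s\to\infty$ for each $i$, and the tails of $y^*$ tend to $0$ in $Y^*$. Hence $\|Q_s\Theta\|\to0$. For large $s$, the operator $Q_s(\NN\setminus\Theta)P_s$ is therefore within $1/2$ of the identity.

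Off $\Theta$ we have $\|Q_{si}\|\le4D\omega_i$. It follows that the identity of $\ell^2_n$ factors, with constant $8D^2$, through the sum of the $X_i$ normed by $\sum\omega_i\|x_i\|$. This space is isometric to a member of $\cL_d$. Since $n$ is arbitrary, Proposition \ref{anti} is contradicted, and the claim is proved.

A member of $\hL_d$ whose leaves have dimension at most $q$ splits into $q$ bands belonging to $\cL_d$. So it is $q$-equivalent to a member of $\cL_d$. The result now follows from Lemma \ref{chain}.
\end{proof}

\begin{proposition}\label{atomic}
$N|K_0\sim\cB$.
\end{proposition}

\begin{proof}
Partition $K_0$ into sets $K^i$, $i\in\NN$, so that $m_k(i)\ge\delta$ for $k\in K^i$. By (\ref{trace}), $|K^i|\le Cn_i^d/\delta$. Apply (\ref{restrict}) with the singleton $\{i\}$ attached to each $k\in K^i$, first to a vector $a\in c_{00}(K_0)$ and then to its restriction to each $K^i$. This shows that the formal identity gives
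\begin{equation}\label{Esum}
N|K_0\sim\Bigl(\sum_iN|K^i\Bigr)_E.
\end{equation}

\medskip\noindent\emph{Step 1: $N|K_0\lesssim\cB$.}
Define $P:N|K^i\to X_i$ by $Pe_k=u_{ki}$, and $Q:X_i\to N|K^i$ by $Qx=(u_{ki}^*(x))_{k\in K^i}$. These operators are bounded uniformly in $i$, and the diagonal entries of $QP$ have absolute value at least $\delta$. By Corollary \ref{onefiber}, the bands $N|K^i$ are uniformly equivalent to members of $\hL_d$.

Consider a leaf of dimension $t$ in one of them. Compressing $QP$ to this leaf gives an operator on $\ell^2_t$ that factors through $X_i$ with a constant $D$ independent of $i$ and of the leaf. Its Hilbert--Schmidt norm is at least $\delta\sqrt t$. So at least $3\delta^2t/(4D^2)$ of its singular values are at least $\delta/2$. The identity of a Hilbert space of at least that dimension then factors through $X_i$ with constant $2D/\delta$. By Proposition \ref{anti}, $t$ is bounded.

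The bands $N|K^i$ are thus uniformly equivalent to lattices $V_i\in\cL_d$ with $\dim V_i\le Cn_i^d/\delta$. By (A), a sufficiently large $t_0$ satisfies $V_i\subseteq X_{i+t_0}$ for all $i$. Now (\ref{Esum}) and Lemma \ref{move} give $N|K_0\lesssim\cB$.

\medskip\noindent\emph{Step 2: localization.}
Put $T(i,p)=\bigcup_{|m-i|\le p}K^m$. We claim that there is $p\in\NN$ such that
\begin{equation}\label{local}
\lambda_\beta(T(i,p))\ge1/2\qquad\text{whenever }i\ge p\text{ and }\beta\in\cB\cap X_i.
\end{equation}
Otherwise, there are $i_s\ge s$ and $\beta_s\in\cB\cap X_{i_s}$ with $\lambda_{\beta_s}(T(i_s,s))<1/2$. The sequence $(\beta_s)$ is weakly null, so $\lambda_{\beta_s}(k)\to0$ for each $k$. By Proposition \ref{diffuse}, the closed span of $(u_k)_{k\in K_1}$ has the Schur property. The projections of the $\beta_s$ onto it therefore tend to $0$ in norm, and $\lambda_{\beta_s}(K_1)\to0$.

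Since $\lambda_{\beta_s}(K)\ge1$, we may pass to a subsequence and find successive finite intervals $\Delta_s$ with the following properties. The integers $i_s$ increase. The intervals $\Delta_s$ lie either all to the left or all to the right of the corresponding $i_s$, at a distance tending to infinity. The sets $T_s=\bigcup_{m\in\Delta_s}K^m$ satisfy $\lambda_{\beta_s}(T_s)\ge1/5$.

Let $x_s=\sum_{k\in T_s}u_k^*(\beta_s)u_k$. The proof of (\ref{restrict}) applies with the two bases interchanged, the square functions now being taken in the coordinates $(u_k)$. As the sets $T_s$ are disjoint, it shows that $(x_s)$ is equivalent to $(\beta_s)$. By (\ref{Esum}), $(x_s)$ is also equivalent to a sequence $(y_s)$ in $E$ with $\supp y_s\subseteq\Delta_s$. No subsequence of $(y_s)$ is equivalent to the basis of $\ell^1$, so $\|y_s\|_\omega\to0$. Finally, $(\beta_s)$ is equivalent to the sequence $(e_{i_s})$ in $E$. The equivalence of $(y_s)$ and $(e_{i_s})$ contradicts Lemma \ref{rigid}, and (\ref{local}) follows.

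\medskip\noindent\emph{Step 3: $\cB\lesssim N|K_0$.}
Let $i>p$, and suppose that no $V_m$ with $|m-i|\le p$ contains $X_{i-1}$. By Lemma \ref{rank}, $N|T(i,p)$ is $D_1c(d,n_{i-1})$-equivalent to some $V\in\cC_d$, where $D_1$ does not depend on $i$. Index $V$ by $T(i,p)$ accordingly. Define $P:X_i\to V$ by $Px=(u_{ki}^*(x))_{k\in T(i,p)}$, and $Q:V\to X_i$ by $Qe_k=u_{ki}$. For $\beta\in\cB\cap X_i$,
\[
\langle|Q^*\beta^*|,|P\beta|\rangle=\lambda_\beta(T(i,p))\ge1/2.
\]
So (\ref{diag}) holds with constant $D_2c(d,n_{i-1})$, where $D_2$ does not depend on $i$. By (B), this is impossible for $i\ge D_2$.

Put $q=2p+1$. We have shown that there is $i_0\ge q+2$ such that for each $i\ge i_0$ some $m(i)$ satisfies $|m(i)-i|\le p$ and $X_{i-1}\subseteq V_{m(i)}$. The integers $m(i_0+tq)$, $t\ge0$, are distinct. Let $\varphi$ take the value $m(i_0+tq)$ on $\{tq+1,\dots,tq+q\}$. Then $|\varphi(i)-i|$ is bounded, and by (\ref{absorb}),
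\[
(X_{tq+1}\oplus\dots\oplus X_{tq+q})_{\ell^1}\subseteq X_{i_0+tq-1}\subseteq V_{m(i_0+tq)}.
\]
Lemma \ref{move} and (\ref{Esum}) give $\cB\lesssim N|K_0$. Proposition \ref{CB} completes the proof.
\end{proof}

\begin{theorem}\label{main}
Every normalized unconditional basis of $X$ is permutatively equivalent to exactly one of the $d+1$ bases
\[
\cB\ \lesssim\ \cB\oplus H_1\ \lesssim\ \cdots\ \lesssim\ \cB\oplus H_d,
\]
and each of them occurs. Consequently, for every positive integer $n$ there is a Banach space with exactly $n$ normalized unconditional bases up to equivalence and permutation.
\end{theorem}

\begin{proof}
The basis $(u_k)$ is permutatively equivalent to $(N|K_0)\oplus(N|K_1)$. If $K_1$ is infinite, Propositions \ref{diffuse} and \ref{atomic} give $(u_k)\sim\cB\oplus H_r$ for some $1\le r\le d$. Suppose that $K_1$ is finite. By Lemma \ref{move}, $\cB$ is permutatively equivalent to a subfamily of any cofinite part of itself. Hence $\cB\lesssim(u_k)\lesssim\cB$, and $(u_k)\sim\cB$ by Proposition \ref{CB}. By Proposition \ref{exist}, the $d+1$ classes are distinct and all occur.

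For $n\ge2$, take $d=n-1$. For $n=1$, take $\ell^2$.
\end{proof}

\begin{example}
For $d=2$, the space $X=(\sum_i\ell^1_{n_i}(\ell^\infty_{n_i}))_E$ has exactly three normalized unconditional bases up to equivalence and permutation. They are represented by the natural bases of
\[
X,\qquad X\oplus\ell^1,\qquad X\oplus\Bigl(\sum_n\ell^\infty_n\Bigr)_{\ell^1}.
\]
\end{example}

The spaces $X$ all contain $\ell^1$. We do not know whether every positive integer can be realized by a reflexive space.

\end{document}
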